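# Classification of graded Hecke algebras for finite linear groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ram and Shepler determined Drinfeld's graded Hecke algebras for complex reflection groups. We remove the hypothesis on the group. Every graded Hecke algebra is a crossed product built from algebras attached to certain linear groups, called blocks, and we list the blocks. In rank at least five they are the symplectic reflection groups, the rotation subgroups of Weyl groups, a family indexed by labelled paths and cycles, and four exceptional groups of ranks 6, 6, 6 and 8.

## 0. Introduction

Drinfeld [Dr] attached to every finite subgroup $G$ of $GL(V)$ a family of deformations of $S(V)\rtimes G$, the graded Hecke algebras. For most groups no element $g\ne1$ occurs in the deformed commutation relations. Two large classes of groups for which such elements do occur are known. Real reflection groups give Lusztig's algebras [Lu], and symplectic reflection groups give the algebras of Etingof and Ginzburg [EG]. It is natural to ask what else there is.

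Ram and Shepler [RS] proved a criterion that decides the question for any one group, and carried out the classification for complex reflection groups. The symplectic case is covered by [EG] and Cohen's classification [Co]. The criterion has since been extended to twisted group algebras [Wi] and to nonfaithful actions [SW]. To our knowledge, the groups that satisfy it have not been determined. In this paper, we

1. reduce the problem for an arbitrary finite $G\subset GL(V)$ to indecomposable groups, called *blocks* (Theorem 1.3);
2. list the blocks in every rank (Theorem 2.7);
3. identify the algebras that belong to the blocks of rank at least five (Corollary 4.1).

One might expect the algebras of Lusztig and of Etingof and Ginzburg to account for everything in large rank. For irreducible blocks this is true from rank five on, up to one limiting case in type $B$, and it fails in ranks three and four. For reducible blocks it fails in every rank $n\geq 5$, because of the *chain groups* of Section 2C.

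One family in rank four is less explicit than the others. Its members are described by a triple $(H,K,\varphi)$ with $H\subset GL_2(\mathbb C)$, in the manner of Cohen's imprimitive groups. Each member has nontrivial graded Hecke algebras, but we neither sort the members into conjugacy classes nor single out those that are themselves blocks.

Groups generated by elements that fix a subspace of codimension two have a long history. The quasiprimitive ones were studied by Huffman [Hu] and Wales [Wa], and the real ones were classified by Lange and Mikhailova [LM]. In particular, the chain groups and the twisted doubles of $H_3$ and $H_4$ are among the groups of [LM]. We follow [Co] and [LM] in treating the reducible, imprimitive and primitive cases separately, and the two kinds of generators in Section 3A come from [LM]. Our proof uses the Shephard–Todd classification and the lists of primitive linear groups of degree at most six. It does not use [Hu], [Wa] or the classification of finite simple groups.

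## 1. Graded Hecke algebras and blocks

Let $V$ be a complex vector space of dimension $n$ and let $G\subset GL(V)$ be finite. Fix a $G$-invariant positive definite Hermitian form; orthogonality of subspaces always refers to it. Given skew symmetric forms $a_g$ on $V$, one for each $g\in G$, let $A$ be generated by $V$ and $\mathbb CG=\operatorname{span}\{t_g\}$ subject to
$$t_hvt_h^{-1}=hv,\qquad [v,w]=\sum_{g\in G}a_g(v,w)\,t_g. \tag{1.1}$$
It is a *graded Hecke algebra* if the natural map $S(V)\rtimes G\to\operatorname{gr}A$ is bijective.

Put $P_g=(1-g)V=(V^g)^\perp$. We call $g$ a *bireflection* if $\dim P_g=2$ and $\det g=1$, and we call $P_g$ its *plane*. A bireflection is *admissible* in $G$ if every element of $Z_G(g)$ has determinant $1$ on $P_g$. It is then admissible in every subgroup that contains it.

**Theorem 1.2** ([Dr]; [RS, Lemmas 1.5, 1.8 and Theorem 1.9]). *The algebra $A$ is a graded Hecke algebra if and only if*

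(a) *$a_{hgh^{-1}}(hv,hw)=a_g(v,w)$ for all $g,h\in G$ and $v,w\in V$, and*

(b) *for $g\neq1$, either $a_g=0$, or $\dim P_g=2$ and $\ker a_g=V^g$.*

*For $g\ne 1$, the form $a_g$ can be nonzero exactly when $g$ is admissible. Each admissible conjugacy class contributes one free parameter.*

Two bireflections are *adjacent* if their planes are not orthogonal. A *block* of rank $n$ is a finite group $N\subset GL(V)$ generated by a set $D$ of admissible elements such that $D$ is stable under conjugation, $D$ is connected under adjacency, and the planes of $D$ span $V$. Whenever we speak of a block, such a set $D$ is fixed.

**Theorem 1.3.** *Let $A$ be a graded Hecke algebra for $G$. Let $D_1,\dots,D_k$ be the connected components of $\{g\neq1\mid a_g\ne0\}$. Put $N_i=\langle D_i\rangle$, $V_i=\sum_{g\in D_i}P_g$ and $V_0=(V_1+\dots+V_k)^\perp$.*

(a) *Each $N_i\subset GL(V_i)$ is a block, $V=V_0\oplus\dots\oplus V_k$, and $N=N_1\times\dots\times N_k$ is normal in $G$.*

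(b) *The restricted forms define graded Hecke algebras $A_i$ for $N_i$, where $N_0=1$, and*
$$A=\bigoplus_{g\in N\backslash G}(A_0\otimes A_1\otimes\dots\otimes A_k)\,t_g .$$

(c) *Conversely, given blocks $N_i$ and algebras $A_0,\dots,A_k$, the same forms define a graded Hecke algebra for every finite $G\supset N$ that normalizes $N$ and satisfies Theorem 1.2a.*

Here $A_0$ is the tensor product of a Weyl algebra and a polynomial ring.

*Proof.* The $V_i$ are mutually orthogonal, and $N_i$ fixes $V_j$ pointwise for $j\ne i$. Conjugation by $G$ permutes the $D_i$, and conjugation by an element of $D_i$ preserves $D_i$. This gives (a). For $g\in D_i$ and $w\in V_j$ with $j\neq i$, we have $a_1((1-g)v,w)=a_1(v,(1-g^{-1})w)=0$. Hence $V_i$ and $V_j$ commute in $A$, and (b) follows by comparing ordered monomial bases. Part (c) is immediate from Theorem 1.2. ∎

The proof of (a) also shows that an irreducible group generated by admissible elements is a block.

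**Lemma 1.4.**

(a) *The only scalars that a block can contain are $\pm1$.*

(b) *Commuting admissible elements have equal or orthogonal planes.*

(c) *If all three involutions of a Klein four group are bireflections, then none is admissible.*

(d) *Let $n\ge4$, and let a bireflection $g$ multiply a nondegenerate symmetric or skew form by $\lambda\ne1$. Then $n=4$, $\lambda=-1$, and $g$ is an involution with totally isotropic eigenspaces.*

(e) *In a block, let $X$ be the span of the planes of a connected subset of $D$. Then $D_X=\{g\in D\mid P_g\subset X\}$ generates a block on $X$, called a subblock. If $n\geq7$ and $\dim X\le6$, it lies in a subblock of rank $5$ or $6$.*

*Proof.* A scalar $\xi$ has determinant $\xi^2$ on a plane, which gives (a); this is [RS, Corollary 1.11]. For (b), diagonalize both elements. If the planes share exactly one basis vector, each element has determinant $\ne1$ on the plane of the other. In (c), each nontrivial character of the four group occurs once in $V$, so the same thing happens. In (d), the eigenvalues $1$ and $\lambda$ of $g$ have the same multiplicity $n-2$, and $\det g=1$.

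The first assertion of (e) is clear. If $X\ne V$, connectedness of $D$ provides a plane that is neither contained in $X$ nor orthogonal to it. Adjoining this plane raises $\dim X$ by $1$ or $2$. ∎

## 2. The list of blocks

The *root line* of a reflection $s$ is $P_s$. We write $r_L$ for the unitary reflection of order $2$ with root line $L$. We use the classification and notation of [ST], the tables in [LT], and the following facts.

**Lemma 2.1.** *Let $W\subset GL(U)$ be a finite reflection group.*

(a) [St] *The pointwise stabilizer of a subspace is generated by reflections.*

(b) [Sta] *For each orbit of root lines there is a linear character of $W$ that equals $\det$ on the reflections with root line in that orbit, and equals $1$ on all other reflections. In particular, a generating set of reflections meets every orbit.*

(c) [MM, Theorem 1.2] *If $W$ is irreducible, every faithful irreducible representation in which the reflections of $W$ act as reflections is a Galois conjugate of $U$.*

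### 2A. Symplectic reflection groups

If $N$ preserves a symplectic form, its restriction to the plane of a bireflection is nondegenerate. So every bireflection is admissible. The *symplectic* blocks are therefore the indecomposable symplectic reflection groups. They were classified in [Co]; see [BRS, §3.2] for the amendments by Taylor and Waldron. Every block of rank $2$ is symplectic.

A finite unitary group is symplectic if and only if it commutes with an antiunitary map $J$ such that $J^2=-1$. The planes are $J$-stable, so no two of them meet in a line.

### 2B. Rotation subgroups of real reflection groups

Let $W$ be an irreducible real reflection group of rank $n\ge3$, and put $W^+=W\cap SL(V)$.

**Lemma 2.2.**

(a) *$W^+$ is a block. Its admissible elements are its bireflections of order $>2$.*

(b) *If $n\ge5$, each admissible class of $W^+$ is a class of $W$ and contains two elements whose planes meet in a line. Any line in which two admissible planes meet is a root line.*

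*Proof.* (a) A plane rotation of order $>2$ commutes with no reflection of the plane, so bireflections of order $>2$ are admissible. The products $s_is_j$ along the edges of the Coxeter diagram generate $W^+$.

Each plane $P_g$ is spanned by roots, and it lies in the span of an irreducible parabolic subsystem of rank $3$. This is clear if its roots form an irreducible system. If they form $A_1\times A_1$, adjoin a root orthogonal to neither factor. Such a root exists: if $\gamma_0,\gamma_1,\gamma_2,\gamma_3$ began a shortest path of successively nonorthogonal roots, then $\gamma_0,s_{\gamma_2}\gamma_1,\gamma_3$ would shorten it. So an involutive bireflection lies in a group $A_4$, $S_4$ or $A_5$ of rotations of a $3$-space, and Lemma 1.4c applies.

(b) The admissible elements are the rotations of order $3$ and $4$ in parabolic subgroups of types $A_2$ and $B_2$. For $n\ge5$ each such plane is orthogonal to a root, so the classes do not split in $W^+$. The other assertions can be checked in a parabolic subgroup of type $A_3=D_3$ or $B_3$. There the admissible planes are $x\pm y\pm z=0$ and, for $B_3$, the coordinate planes. ∎

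### 2C. Chain groups

Take a path, or a cycle of even length, whose $n\ge3$ vertices are an orthonormal basis of $V$. Label its edges alternately by $2$ and by odd integers $\ge3$, which may differ from edge to edge. For an edge $e$ with label $m_e$, let $g_e$ be the rotation by $2\pi/m_e$ in the plane $U_e$ spanned by its ends. The *chain group* is $N=\langle g_e\rangle$.

**Lemma 2.3.** *A chain group is a block. Its bireflections are the nontrivial powers of the $g_f$ with $m_f$ odd and the conjugates of the $g_e$ with $m_e=2$. All of them are admissible. For any choice of $D$, two planes of $D$ meet in a line. If $L$ is such a line, conjugation by $r_L$ preserves each class of bireflections.*

*Proof.* We have $N=C\rtimes E$. Here $C$ is the product of the cyclic groups of the odd edges, and $E$ is elementary abelian with a basis indexed by the edges labelled $2$. Consider $x=c\prod_{e\in S}g_e$, with $c\in C$ and $S$ a set of edges labelled $2$. Let $f$ be an odd edge. According as $S$ covers $0$, $1$ or $2$ ends of $f$, the element $x$ acts on $U_f$ as a rotation of odd order, a reflection, or the negative of a rotation of odd order. Hence
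$$\dim P_x=2|S|+2\,\#\{f\text{ odd}\mid f \text{ meets no edge of } S,\ c|_{U_f}\neq1\}.$$
This gives the list of bireflections. Those of odd order are admissible because $N$ is real. For $m_e=2$, the centralizer of $g_e$ is generated by $E$ and the $g_f$ with $f$ disjoint from $e$, and it acts on $U_e$ by $\pm1$.

Since $D$ generates $N/C$, it contains the class of every $g_e$ with $m_e=2$. If $f$ is an edge next to $e$, then $U_e$ and $g_fU_e$ meet in a line. Any line in which two planes meet is a $C$-translate of a coordinate axis. The reflection along a coordinate axis commutes with $E$ and sends each $g_f$ to $g_f^{\pm1}$. Finally, $g_f$ is inverted by an element of $E$. ∎

### 2D. Twisted doubles

Let $W\subset GL(U)$ be an irreducible reflection group of rank $\ge2$. Let $F$ be the field generated by its traces, over which $U$ is defined. For $\sigma\in\operatorname{Gal}(F/\mathbb Q)$, let $W$ act on
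$$V=U\oplus(U^\sigma)^*.$$
For a reflection $s$, let $\chi_s$ be the character of $Z_W(s)$ on the root line. The determinant of $Z_W(s)$ on $P_s\subset V$ is $\chi_s/\sigma(\chi_s)$. So all reflections of $W$ become admissible exactly when $\sigma$ fixes the values of all the $\chi_s$. For $\sigma=1$ the resulting block is symplectic. For $\sigma\ne1$ we call it a *twisted double*. Its only bireflections are the reflections of $W$, and no two of its planes meet in a line.

**Lemma 2.4.** *The automorphism $\sigma$ fixes the values of all the $\chi_s$ if and only if it fixes the roots of unity in $F$. Twisted doubles exist exactly for the dihedral groups with $F\ne\mathbb Q$ and for*
$$G_{12},\ G_{14},\ G_{20},\ G_{21},\ G_{22},\ H_3,\ G_{24},\ G_{27},\ H_4 .$$
*For each of these nine groups $\sigma$ is unique.*

*Proof.* The values of the $\chi_s$ are roots of unity in $F$. We must show that the field they generate contains all the others. This is trivial for real groups. For a nonreal $G(r,p,n)$ we have $F=\mathbb Q(\xi)$ with $\xi=e^{2\pi i/r}$. If $n\geq3$, use $\operatorname{diag}(\xi,\xi,\xi^{-2},1,\dots)$ and the root $v_1-v_2$. If $n=2$, then $p<r$, and we use $\operatorname{diag}(\xi,\xi^{-1})$ and the root $v_1$.

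For the exceptional groups, the values include the scalars in $W$ and the eigenvalues of the reflections. By the tables, these suffice except for $G_{13}$, $G_{15}$ and $G_{33}$. The groups $G_{13}$ and $G_{15}$ have an orbit of six root lines, with stabilizers of orders $16$ and $48$ on which $\chi_s$ has a kernel of order $2$. So $\chi_s$ has order $8$ or $24$, as required. The group $G_{33}$ contains $G(3,3,3)$.

The groups listed in the lemma are those whose field $F$ is not generated by roots of unity. ∎

### 2E. Groups of rank three and four

Character values below are taken from [At].

**Frobenius groups.** Let $T\ne1$ be a finite diagonal subgroup of $SL_3$ that is normalized by the cyclic permutation matrix $c$ and contains no scalar $\ne1$. Then $c$ centralizes no element $\neq1$ of $T$. So each element of $T\langle c\rangle$ outside $T$ is conjugate to $c^{\pm1}$, generates its own centralizer, and is admissible. These elements generate the group. No element of $T$ is admissible, by Lemma 1.4b.

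**Three quasisimple groups.** In rank $3$, we have $G_{24}=\{\pm1\}\times PSL_2(7)$. By [RS, §2C], the admissible elements of $PSL_2(7)$ are those of orders $3$ and $4$. In rank $4$, the groups $SL_2(7)$ and $2.A_7$ each have one class of bireflections $g$, of order $3$. In $SL_2(7)$ the centralizer is $\langle-g\rangle$. In $2.A_7$ it has order $18$ and lies in the symplectic subgroup $2.A_6$. So $g$ is admissible in both. All three groups are blocks.

**Tensor products.** Let $\mathcal T,\mathcal O,\mathcal I\subset SL_2$ be the binary polyhedral groups, so that $G_{12}=\mathcal T\cup i(\mathcal O\setminus\mathcal T)$. Give $\mathbb C^2\otimes\mathbb C^2$ its usual symmetric form.

**Lemma 2.5.** *Let $g$ be a bireflection that multiplies this form by $\lambda$. If $\lambda=1$, then $g=x\otimes y$ with $x$ and $y$ conjugate in $SL_2$, and $g$ has the order of the image of $x$ in $PGL_2$. Otherwise $\lambda=-1$, and $g$ is $s\otimes1$ or $1\otimes s$ for a reflection $s$ of order $2$.*

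*If a finite group has a normal subgroup $\Gamma_1\otimes\Gamma_2$ with $\Gamma_i\in\{\mathcal T,\mathcal I\}$, then no involution with $\lambda=1$ is admissible in it.*

*Proof.* For $\lambda=1$, use $SO_4=SL_2\otimes SL_2$ and compare eigenvalues. For $\lambda\neq1$, use Lemma 1.4d and the fact that complementary isotropic planes belong to the same ruling. If $x\otimes y$ is an involutive bireflection, then $x$ and $y$ anticommute with elements $x'\in\Gamma_1$ and $y'\in\Gamma_2$ of order $4$. Apply Lemma 1.4c to $\langle x\otimes y,\,x'\otimes y'\rangle$. ∎

Let $\Gamma\in\{\mathcal T,\mathcal I\}$. The real group $\mathcal T\otimes\Gamma$ is generated by its bireflections of order $3$, so it is a block. Their centralizers do not grow in $G_{12}\otimes\Gamma$. For a reflection $s\in G_{12}$, the centralizer of $s\otimes 1$ is $\langle s,-1\rangle\otimes\Gamma$, which has determinant $1$ on $P_s\otimes\mathbb C^2$. So $G_{12}\otimes\Gamma$ is also a block.

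**Swap groups.** Let $H\subset GL_2$ be finite and let $K\subset SL_2$ be a normal subgroup of $H$. Let $\varphi$ be an automorphism of $H/K$ such that
$$\varphi^2=1,\qquad \det\circ\,\varphi={\det}^{-1},\qquad \det=1\text{ on the fixed points of }\varphi.$$
Let $\tau$ exchange the summands of $\mathbb C^2\oplus\mathbb C^2$. The *swap group* is
$$\Sigma(H,K,\varphi)=\{(x,y)\in H\times H\mid yK=\varphi(xK)\}\rtimes\langle\tau\rangle.$$

**Lemma 2.6.** *A finite subgroup of $SL_4$ is a swap group if and only if it permutes two complementary planes and has an admissible involution that exchanges them.*

*Proof.* Identify the planes by means of the involution $\tau$. Goursat's lemma describes their stabilizer by a triple $(H,K,\varphi)$. The three displayed conditions, with $K\subset SL_2$, say in turn that $\tau$ normalizes the stabilizer, that the stabilizer lies in $SL_4$, and that $\tau$ is admissible. ∎

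| Group | Rank | Admissible elements |
|---|---|---|
| indecomposable symplectic reflection groups | even | all bireflections |
| $W^+$, with $W$ real and irreducible | $n\ge3$ | bireflections of order $>2$ |
| chain groups | $n\ge3$ | all bireflections |
| twisted double of $H_4$ | 8 | all bireflections |
| twisted doubles of $H_3$, $G_{24}$, $G_{27}$ | 6 | all bireflections |
| twisted doubles of groups of rank $2$ | 4 | all bireflections |
| $SL_2(7)$, $2.A_7$, $\mathcal T\otimes\mathcal T$, $\mathcal T\otimes\mathcal I$ | 4 | bireflections of order $3$ |
| $G_{12}\otimes\mathcal T$, $G_{12}\otimes\mathcal I$ | 4 | bireflections of order $3$, and the $s\otimes1$ |
| $PSL_2(7)$ | 3 | elements of orders $3$ and $4$ |
| Frobenius groups $T\langle c\rangle$ | 3 | elements outside $T$ |

**Table 1.** Blocks and their admissible elements. Some rows overlap in small rank.

**Theorem 2.7.** *Every group in Table 1 is a block. Every block is conjugate to a group in Table 1 or to a swap group. In particular, Table 1 is the exact list of blocks of rank $n\neq4$.*

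The first assertion has been proved above. The second occupies Section 3.

## 3. The classification

Throughout this section $N=\langle D\rangle$ is a block of rank $n\geq3$.

### 3A. Reducible blocks

**Lemma 3.1.** *Let $H\subset GL(U)$ be finite and irreducible, and generated by a normal subgroup $K\ne1$ together with reflections. Let $s\in H$ be a reflection with root line $L$. Suppose that every element of $K$ that stabilizes $L$ fixes it pointwise.*

*Then $\dim U=2$ and $s^2=1$. Moreover, $s$ inverts a cyclic group $C\subset SL(U)$ of odd order $>1$, and $K=C$ or $K=C\langle-s\rangle$.*

*Proof.* Since $U^K=0$, the group $K$ moves $L$. Let $W$ be generated by the $K$-conjugates of $s$, let $X$ be the span of the lines $kL$ for $k\in K$, and put $C=W\cap K$. Then $W=C\rtimes\langle s\rangle$. By Lemma 2.1b, the root lines of $W$ are exactly the lines $kL$.

If $kL\perp L$, then $s(ksk^{-1})^{-1}\in K$ acts on $L$ as $s$ does, which is forbidden. So no two root lines are orthogonal. Hence $W$ is irreducible on $X$, and by Lemma 2.1a only the identity of $W$ fixes $L$ pointwise. It follows that no nontrivial power of $s$ commutes with a nontrivial element of $C$. Thus $W$ is a Frobenius group with kernel $C$.

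By [Is, Theorem 6.34], $X$ is induced from $C$, so it is free over $\mathbb C\langle s\rangle$. As $s$ is a reflection, $s^2=1$ and $\dim X=2$. Then $C$ is abelian of odd order and is inverted by $s$. It consists of commutators, so it lies in $SL(X)$ and is cyclic.

Let $c$ generate $C$, and let $h\in H$. Both $X$ and $hX$ are $K$-stable. Suppose that they are neither equal nor orthogonal. Then $hX$ contains one eigenline of $c$ in $X$ and is orthogonal to the other. By symmetry, the common line is also an eigenline of $c'=hch^{-1}$. So on $X$ we have $c=\operatorname{diag}(\xi,\xi^{-1})$ and $c'=\operatorname{diag}(\xi^{\pm1},1)$. Then $c^{-1}c'^{\pm2}\in K$ acts on $X$ as the scalar $\xi\neq1$, which is forbidden.

Hence the translates of $X$ are mutually orthogonal planes. Neither $K$ nor a reflection can move one of them, so $X=U$.

Finally, $C$ is transitive on the root lines of $W$. So $K=CK_L$, where $K_L$ fixes $L$ pointwise. An element of $K_L$ is $\operatorname{diag}(1,\eta)$ on $L\oplus L^\perp$ and permutes the eigenlines of $C$. This forces $\eta=\pm1$, so $K_L\subset\{1,-s\}$. ∎

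**Proposition 3.2.** *A reducible block is symplectic, a twisted double, a chain group or a swap group.*

*Proof.* Write $V=U_1\oplus\dots\oplus U_m$, an orthogonal sum of irreducible modules. An element of $D$ either has its plane inside one $U_i$, or acts as a reflection on two summands $U_i$ and $U_j$. We say that it is *internal*, or that it *joins* $i$ and $j$. The resulting graph on $\{1,\dots,m\}$ is connected.

For neighbours $i$ and $j$, let $K_{ij}\subset GL(U_i)$ be the image of the kernel of the action on $U_j$. Let $g$ join $i$ and $j$. An element of this kernel that stabilizes the line $P_g\cap U_i$ commutes with $g$, so it fixes that line pointwise. The image of $N$ in $GL(U_i)$ is generated by $K_{ij}$ and reflections. Hence Lemma 3.1 applies to $K_{ij}$ and $s=g|_{U_i}$ whenever $K_{ij}\ne1$.

*Case 1: $m\geq3$.* Let $i$ have distinct neighbours $j$ and $l$. Let $s$ and $u$ be the restrictions to $U_i$ of any elements that join $i$ to $j$ and to $l$, respectively. Then $u\in K_{ij}$ and $s\in K_{il}$, so
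$$K_{ij}=C\langle-s\rangle,\qquad K_{il}=C'\langle-u\rangle .$$
Since $C=[C,s]\subset K_{il}$, we get $C\subset C'$. By symmetry $C=C'$, and we call this group $C_i$. Thus all the reflections $s$ lie in one coset of $C_i$, and all the reflections $u$ lie in its negative.

The intersection $K_{ij}\cap K_{il}=C_i$ contains no reflection, so $i$ has no third neighbour. The graph is therefore a path or a cycle, and all joining elements are involutions. The commutators of elements that join $i$ to $j$ with elements that join $i$ to $l$ act only on $U_i$, and they generate $C_i$. So $C_i\subset N$.

Now let $i$ be an end of the path, with neighbour $j$. If $K_{ij}=1$, the action on $U_i$ factors through the image of $N$ in $GL(U_j)$. It is trivial on the subgroup of index $2$ generated by the elements that join $j$ to its other neighbour. So $\dim U_i=1$, and we put $C_i=1$. If $K_{ij}\ne1$, let $C_i$ be the cyclic group of Lemma 3.1. Taking commutators of the kernel on $U_j$ with a joining element again gives $C_i\subset N$.

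In every case $C_i=K_{ij}\cap SL(U_i)$. So internal elements lie in the groups $C_i$, and any two elements that join $i$ and $j$ differ by an element of $C_iC_j$. Hence $N$ is generated by the $C_i$ and one involution for each edge. After adjusting these involutions by elements of the $C_i$, the two reflections at each interior vertex are negatives of each other. In a suitable orthonormal basis of their eigenvectors, $N$ is a chain group.

*Case 2: $m=2$ and $K_{12}\neq1$.* Here $K_{12}\subset SL(U_1)$, so $K_{12}=C$. Joining elements are involutions that exchange the two eigenlines of $C$, and internal elements preserve them. If $\dim U_2=1$, then $N$ is a chain group of rank $3$. Otherwise $U_2$ is also the sum of two lines that are exchanged by the joining elements and preserved by the internal ones. If $K_{21}\ne1$, this follows from Lemma 3.1. If $K_{21}=1$, it holds because the stabilizer of the eigenlines of $C$ is an abelian subgroup of index $2$. By Lemma 2.6, $N$ is a swap group.

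*Case 3: $m=2$ and $K_{12}=K_{21}=1$.* Now $N$ is faithful on both summands, and $D$ acts on both by reflections. By Lemma 2.1b, each reflection of $N$ on $U_1$ is a product of elements of $D$ with the same root line. These commute, so they have the same plane by Lemma 1.4b. Thus every reflection on $U_1$ is a reflection on $U_2$.

By Lemma 2.1c, $U_2\cong(U_1^\sigma)^*$ for some $\sigma$. Every root line belongs to an element of $D$, so $\sigma$ fixes the values of all the $\chi_s$. Hence $N$ is symplectic or a twisted double. ∎

### 3B. Imprimitive blocks

Let $N$ be irreducible, and suppose that it permutes the summands of $V=V_1\oplus\dots\oplus V_k$ with $k\geq2$. Some bireflection moves a summand, so $\dim V_i\le2$.

**Proposition 3.3.** *Either $N$ is symplectic, a swap group, a Frobenius group, $W(B_n)^+$ or $W(D_n)^+$; or $n\ge7$ and no two planes of $D$ meet in a line.*

*Proof.* Suppose first that $\dim V_i=2$. A bireflection that moves a summand is an involution exchanging two summands. If $k=2$, apply Lemma 2.6.

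If $k\ge3$, identify the summands along a tree of such involutions in $D$. Then $N=B\rtimes S_k$, with $B$ block diagonal and with the transpositions in $D$. For $b\in B$ put $x=b_1b_2^{-1}$. The commutator of $b$ and $(12)$ is $(x,x^{-1},1,\dots)$. Multiplying two of its conjugates gives $(x,x,x^{-2},1,\dots)\in B$. This commutes with $(12)$, so $\det x=1$. Hence all the $b_i$ have the same determinant, and $N$ preserves a symplectic form up to scalars. By Lemma 1.4d, $N$ is symplectic.

We may now assume that there is no such decomposition into planes. Then $N$ is monomial, with diagonal subgroup $T$, and $\Pi=N/T\subset S_n$ is primitive. By Jordan's theorem, $\Pi=S_n$ if $\Pi$ contains a transposition, and $\Pi\supset A_n$ if it contains a $3$-cycle.

No element of $D$ is diagonal. Otherwise, by primitivity, it would have a conjugate sharing exactly one coordinate with it, contrary to Lemma 1.4b. The other bireflections $g$ are of the four types below. For $t\in T$, the product of the translates of $t$ under the powers of the permutation of $g$ commutes with $g$. If $g\in D$, this gives the stated condition.

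| Type | Shape of $g$ | Condition on $t\in T$ |
|---|---|---|
| (a) | $(ij)$ with a sign change at $k$, order $2$ | $t_it_jt_k^2=1$ |
| (b) | $(ij)$, order $4$ | $(t_it_j)^2=1$ |
| (c) | $(ijk)$, order $3$ | $(t_it_jt_k)^2=1$ |
| (d) | $(ij)(kl)$, order $2$ | $t_it_jt_kt_l=1$ |

*Type (a) does not occur.* If it did, then $\Pi=S_n$ and $T$ would be scalar. For $n=3$ this gives $|N|=6$, contrary to irreducibility. For $n=4$ the preimage of $A_4$ is reducible, which gives a decomposition into two planes. For $n\ge5$, the product of elements with data $((12),3)$ and $((12),4)$ is diagonal and not scalar.

*Suppose that type (b) or (c) occurs.* If (b) occurs, then $\Pi=S_n$, and the squares of these elements generate all even sign changes. For $t\in T$ the condition gives $t^2=\pm1$. If $t^2=-1$, we may adjust $t$ by an even sign change so that $t_1=t_2$. It then centralizes an element of type (b) and has determinant $-1$ on its plane. So $T$ is the group of even sign changes.

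If (c) occurs and (b) does not, then $\Pi=A_n$. For $n=3$, $N$ is a Frobenius group. For $n\ge4$, each $t^2$ is a scalar whose cube is $1$, so $t^2=1$.

Leaving the Frobenius groups aside, $T$ acts trivially on each $V_i\otimes V_i$. The stabilizer of $V_n$ is generated by $T$ and by elements of type (b) or (c) that fix $V_n$ pointwise. So there is an invariant tensor $\sum v_i\otimes v_i$ with $0\neq v_i\in V_i$, and $N\subset W(B_n)^+$. If (b) occurs, equality holds.

Otherwise either $T$ contains all even sign changes and $N=W(D_n)^+$, or $T\subset\{\pm1\}$. In the latter case the common stabilizer of $V_{n-1}$ and $V_n$ acts on both by the same character, because $A_{n-2}$ has no character of order $2$. Mackey's criterion then shows that $V$ is reducible, a contradiction.

*Suppose that only type (d) occurs.* Primitivity gives $n\ge5$. For $n=5$ the condition and $\det t=1$ give $T=1$. Then $N\cong A_5$, contrary to Lemma 1.4c. For $n=6$ the group $\Pi$ is $PSL_2(5)$ or $A_6$. It is $2$-transitive, so $T\subset\{\pm1\}$. The extension splits, since an involution lifts to an involution. Neither $A_5$ nor $A_6$ has an irreducible character of degree $6$. Hence $n\ge7$.

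If $\Pi\supset A_n$, then $T$ is scalar. Take elements of $D$ over the three double transpositions of $\{1,2,3,4\}$. Their commutators are scalars with eigenvalue $1$, so they commute. By Lemma 1.4b they have three orthogonal planes inside a $4$-space, which is absurd. So $\Pi$ contains no $3$-cycle.

Suppose now that $g,h\in D$ have planes that meet in a line. They are half turns of a $3$-space, so $gh$ is a bireflection. Its order is odd, by Lemma 1.4c. It is not of type (c), so it is diagonal, say at the coordinates $i$ and $j$. Condition (d) shows that $i$ and $j$ lie in the supports of exactly the same elements of $D$. This relation between coordinates is a nontrivial $\Pi$-invariant equivalence relation, contrary to primitivity. ∎

### 3C. Primitive blocks of rank at most six

**Theorem 3.4** ([Bl], [Br], [Li]; see [Fe, §8.5]). *Let $N\subset SL_n$ be finite and primitive, with $3\le n\le6$, and let $Z$ be the centre of $SL_n$. One of the following holds.*

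(i) *$n=4$ and $N$ preserves a nondegenerate symmetric form up to scalars, or $n=6$ and $N\subset GL_2\otimes GL_3$.*

(ii) *$n\le5$, and $NZ$ has an irreducible normal subgroup $E\supset Z$ with $E/Z$ elementary abelian of order $n^2$.*

(iii) *$N$ has an irreducible quasisimple normal subgroup $S$. Either the centre of $S$ has order divisible by $3$, or $S$ is in the following table.*

| $n$ | real | symplectic | not self-dual |
|---|---|---|---|
| 3 | $A_5$ | | $PSL_2(7)$ |
| 4 | $A_5$ | $2.A_5$, $2.A_6$ | $SL_2(7)$, $2.A_7$, $Sp_4(3)$ |
| 5 | $A_5$, $A_6$ | | $PSL_2(11)$, $PSp_4(3)$ |
| 6 | $A_7$, $PSL_2(7)$, $W(E_6)^+$ | $2.A_5$, $SL_2(7)$, $SL_2(13)$, $SU_3(3)$, $2.J_2$ | $SL_2(11)$ |

**Proposition 3.5.** *A primitive block of rank at most $6$ is in Table 1.*

*Proof.* Lemma 1.4a excludes centres of order divisible by $3$. It also excludes (ii) for $n=3,5$, since then $Z=[E,E]\subset N$. In (ii) with $n=4$, the group $S=N\cap E$ is extraspecial of order $32$, so it is real or symplectic. In (i) with $n=6$, a bireflection $x\otimes y$ must have $x$ scalar, which would make $N$ reducible. Four cases remain.

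*Case 1: $n=3$, or $S$ is not self-dual.* No outer automorphism of $S$ fixes the character, so $N=S$. The groups $A_5=W(H_3)^+$, $PSL_2(7)$, $SL_2(7)$ and $2.A_7$ are in Table 1. We show that the others have no admissible elements.

The group $SL_2(11)$ has no bireflections. Those of $PSL_2(11)$ are its involutions, and Lemma 1.4c applies. The group $\{\pm1\}\times PSp_4(3)$ is $G_{33}$, which has no admissible elements [RS, §2C].

Finally, $G_{32}=\langle\omega\rangle\times Sp_4(3)$, where $\omega=e^{2\pi i/3}$. The parabolic subgroups of rank $2$ of $G_{32}$ are $G_4$ and $(\mathbb Z/3)^2$. The plane of each is orthogonal to the root of a reflection $r$ with eigenvalue $\omega$. The element $\omega^{-1}r\in Sp_4(3)$ centralizes the parabolic subgroup and has determinant $\omega$ on its plane.

*Case 2: $n\geq5$ and $S$ is self-dual.* By Lemma 1.4d, $N$ preserves the form, so we may assume that it is symmetric. If $S=PSL_2(7)$, then $N\subset\pm PGL_2(7)$. The only elements $\neq 1$ of this group with trace $\ge2$ are the involutions of $S$, and Lemma 1.4c excludes them.

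In the other cases $N\subset\pm W$, with $W$ of type $A_5$, $A_6$ or $E_6$. Here the alternating group $A_5$ appears as $PSL_2(5)\subset S_6$, and its normalizer is $PGL_2(5)$. A bireflection of $\pm W$ outside $W$ is $-w$, where $w$ has eigenvalue $-1$ with multiplicity $n-2$. In type $A_n$ this multiplicity is the number of even cycles. So no such $w$ exists for $n\ge6$, and for $n=5$ we may take $w=(12)(34)(56)$. In type $E_6$, $w$ is conjugate to the product of this element of $W(A_5)$ and the reflection in the root orthogonal to $A_5$ [Ca].

In both cases $P_{-w}=\{(a,a,b,b,c,c)\mid a+b+c=0\}$. The centralizer of $w$ in $S$ induces all permutations of $a,b,c$, so $-w$ is not admissible. Hence $N=S$. Lemma 1.4c excludes $PSL_2(5)$, whose only bireflections are its involutions. So $N=W^+$.

*Case 3: $n=4$ and $S$ is symplectic.* Suppose that $N$ is not symplectic. By Lemma 1.4d, some $g\in D$ is an involution with multiplier $-1$ and Lagrangian eigenspaces. A bireflection of $S$ that commutes with $g$ acts on these eigenspaces by dual matrices, so it acts on $P_g$ as a reflection. To reach a contradiction it suffices to find one.

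Let $R$ be the $5$-dimensional space of traceless operators that are self-adjoint for the symplectic form. Under conjugation, $R\oplus\mathbb C$ is $\bigwedge^2V$ twisted by the inverse of the multiplier. So $g$ has trace $1$ on $R$. Also $N$ acts on $R$ with determinant $1$, since $PGSp_4(\mathbb C)$ is simple.

If $S$ is extraspecial, its noncentral involutions are $\pm e_1,\dots,\pm e_5$, where the $e_i$ form a basis of $R$. Then $g$ acts by a signed permutation of trace $1$, so it commutes with some bireflection $e_i$.

Otherwise $N/\{\pm1\}$ is $PGL_2(5)$ or $S_6$, and $R$ is the deleted permutation module on six points twisted by the sign. Since $g$ is odd and has trace $1$, it maps to a triple transposition. It therefore commutes with the lift of order $3$ of a product of two disjoint $3$-cycles. This lift has trace $0$ on $\bigwedge^2V$, hence trace $1$ on $V$. So it is a bireflection.

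*Case 4: $n=4$ and $N$ preserves a symmetric form up to scalars.* By Lemma 2.5, $N\subset GL_2\otimes GL_2$. Its projective image $\bar N$ is a subdirect product of two subgroups $\Pi_1,\Pi_2$ of $PGL_2$. By primitivity each is $A_4$, $S_4$ or $A_5$. Let $Q$ be their common quotient in Goursat's lemma.

If $\bar N$ is the graph of an isomorphism, irreducibility forces an outer automorphism of $A_5$. Then $N\subset\pm W(A_4)^+$. Lemma 1.4c excludes the bireflections outside $W(A_4)^+$, so $N=W(A_4)^+$.

Otherwise $Q$ is a proper quotient of both factors. If $3$ divides $|Q|$, then $\bar N$ normalizes a diagonal Klein four group. Its preimage is abelian, normal and not scalar, contrary to primitivity. So $|Q|\le2$. Since elements of order $3$ have multiplier $1$, $N$ has a normal subgroup $N^0=\Gamma_1\otimes\Gamma_2$ with $\Gamma_i\in\{\mathcal T,\mathcal I\}$.

If $N=N^0$, it is $\mathcal T\otimes\mathcal T$, $\mathcal T\otimes\mathcal I$ or $\mathcal I\otimes\mathcal I=W(H_4)^+$. By Lemma 2.5, an element of $D\setminus N^0$ is either $x\otimes y$ of order $4$ with $x,y\in\mathcal O\setminus\mathcal T$, or $s\otimes1$ or $1\otimes s$ with $s$ a reflection of $G_{12}$. If only the first kind occurs, then $N=W(F_4)^+$.

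Suppose that $s\otimes1\in D$. Then $N$ contains no $1\otimes s'$ with $s'$ a reflection, since this would violate the admissibility of $s\otimes 1$. Nor does it contain an element of the first kind, since multiplying by $s\otimes1$ and by $N^0$ would give $1\otimes i(\mathcal O\setminus\mathcal T)\subset N$. Hence $N=G_{12}\otimes\Gamma_2$. ∎

### 3D. Irreducible blocks of rank at least seven

Propositions 3.2, 3.3 and 3.5 prove Theorem 2.7 for $n\le6$. With Section 2 they give the following dichotomy.

**Lemma 3.6.** *A block of rank $5$ or $6$ satisfies one of the following.*

(I) *Some two planes of $D$ meet in a line, and $r_LDr_L=D$ for every such line $L$.*

(II) *No two planes of $D$ meet in a line, and the block is symplectic or is the twisted double of $H_3$, $G_{24}$ or $G_{27}$.*

From now on $N$ is irreducible and $n\ge7$. By Lemma 1.4e, any connected set of at most three elements of $D$ lies in a subblock to which Lemma 3.6 applies.

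We use the following remark twice. Let $\mathcal L$ be a nonempty finite $N$-stable set of lines that is permuted by each $r_L$ with $L\in\mathcal L$. Then $W_{\mathcal L}=\langle r_L\rangle$ is finite. Indeed, an element that stabilizes every line of $\mathcal L$ acts on each irreducible component as a scalar of determinant $\pm1$. Moreover, $N$ permutes these components transitively.

**Proposition 3.7.** *If $N$ is primitive and two planes of $D$ meet in a line, then $N=W^+$ with $W$ of type $A_n$, $E_7$ or $E_8$.*

*Proof.* Let $\mathcal L$ be the set of lines $L=P_g\cap P_h$ with $g,h\in D$, and let $k\in D$. If $P_k\perp L$, then $r_L$ commutes with $k$. Otherwise $\{g,h,k\}$ lies in a subblock of type (I). In both cases $r_Lkr_L\in D$. So $W=W_{\mathcal L}$ is a finite reflection group that normalizes $N$, and it is irreducible by primitivity.

The group $W$ is not $G(r,p,n)$ with $r>1$, since $N$ would then permute the eigenlines of its largest abelian normal subgroup. So $W$ has type $A_n$, $E_7$ or $E_8$. By Lemma 1.4d, $N$ preserves the symmetric form. Hence it permutes the roots, and $N\subset\pm W$. All bireflections of $\pm W$ lie in $W$: for $E_7$ and $E_8$ because $-1\in W$, and for $A_n$ by the count of even cycles above. Thus $N$ is a noncentral normal subgroup of the quasisimple group $W^+$. ∎

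**Proposition 3.8.** *If no two planes of $D$ meet in a line, then $N$ is symplectic.*

*Proof.* All subblocks of rank $5$ or $6$ are of type (II). Let $p_g$ be the orthogonal projection onto $P_g$.

*Step 1: no subblock is the twisted double of $H_3$ or $G_{27}$.* Call $h\in D$ a *partner* of $g\in D$ if $p_gp_h$ is not scalar on $P_g$. In a symplectic block there are no partners, since this operator is self-adjoint and commutes with $J$.

In a twisted double $U\oplus U'$, the operator acts on the lines $P_g\cap U$ and $P_g\cap U'$ by $c$ and $\sigma(c)$. Here $c$ is the squared cosine of the angle between the two root lines in $U$. For $G_{24}$ the number $c$ is rational, so there are no partners. For $H_3$ and $G_{27}$ all reflections are conjugate, some product of two has order $5$, and $\sigma$ moves $\sqrt5$. So every element of $D$ in such a subblock has a partner in it.

If $h$ and $h'$ are partners of $g$, then $\{g,h,h'\}$ lies in a twisted double. So both partners define the same two eigenlines in $P_g$. Let $\mathcal L$ be the set of all these lines, and suppose that it is not empty.

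Let $g$ and $k$ be adjacent elements that have partners, and let $h$ be a partner of $g$. Then $\{g,h,k\}$ lies in a twisted double $U\oplus U'$ of $H_3$ or $G_{27}$. The lines of both $g$ and $k$ are the intersections of their planes with $U$ and $U'$. For $L=P_g\cap U$, the reflection $r_L$ agrees with $g$ on $U$ and is trivial on $U'$, and similarly for $P_g\cap U'$. Therefore every $r_L$ permutes $\mathcal L$.

The group $W_{\mathcal L}$ has $H_3$ or $G_{27}$ as a reflection subgroup, so its components have rank at least $3$. By the opening remark of Section 3B, it is irreducible of rank $n\ge7$. This is impossible. The groups $E_7$ and $E_8$ are rational, and the reflection subgroups of $G(r,p,m)$ are products of groups of the same series.

*Step 2: no subblock is the twisted double of $G_{24}$.* For this group $\sigma$ is complex conjugation. So such a subblock acts on $X=U\otimes\mathbb C^2$, with planes $\alpha\otimes\mathbb C^2$ for the roots $\alpha$. Choose $d\in D$ with $P_d$ neither contained in $X$ nor orthogonal to it. For $u\in U$ define
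$$\Phi(u):\mathbb C^2\to P_d,\qquad \Phi(u)y=p_d(u\otimes y).$$

By Step 1 there are no partners, so $\Phi(\alpha)^*\Phi(\alpha)$ is scalar for every root $\alpha$. The projections onto the root lines span $\operatorname{End}U$, because $\operatorname{End}U$ is the sum of the scalars and an irreducible module of dimension $8$. Hence $\Phi(u')^*\Phi(u)$ is scalar for all $u,u'$. It follows that all the $\Phi(u)$ are multiples of one isometry $f:\mathbb C^2\to P_d$. Equivalently, $f(y)$ projects to $u_0\otimes y\in X$, where $u_0$ is independent of $y$ and $0<\|u_0\|<1$.

Choose $y$ so that $f(y)$ is an eigenvector of $d$. The $4$-space $(U\otimes y)+\mathbb Cf(y)$ is stable under $D_X$ and $d$. On it they generate a finite irreducible reflection group that contains $G_{24}$. There is no such group: it cannot belong to the infinite series, and the fields of $G_{28},\dots,G_{32}$ do not contain $\sqrt{-7}$.

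*Step 3: the symplectic structures glue.* Now every connected triple lies in a symplectic subblock. Fix $g_0\in D$, put $P_0=P_{g_0}$, and fix an antiunitary map $J_0$ of $P_0$ with $J_0^2=-1$. It is unique up to a scalar of modulus one. For $g\in D$ adjacent to $g_0$, including $g_0$ itself, put $q_g=p_g|_{P_0}$.

Let $g$ and $h$ be adjacent to $g_0$. A symplectic subblock that contains $g_0,g,h$ commutes with an antiunitary map $J'$ of square $-1$, which we scale so that it extends $J_0$. Then $J'q_g=q_gJ_0$. So $q_g:P_0\to P_g$ is bijective, $q_gJ_0q_g^{-1}$ commutes with $g$, and
$$\langle q_gJ_0v,\,q_hJ_0w\rangle=\overline{\langle q_gv,\,q_hw\rangle}\qquad(v,w\in P_0).$$
Consequently the rule
$$J\Big(\sum q_gv_g\Big)=\sum q_gJ_0v_g$$
gives a well defined antiunitary map of square $-1$ on $V'=\sum P_g$. Both sums run over the $g$ adjacent to $g_0$, and $J$ commutes with each such $g$.

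If $k\in D$ is not adjacent to $g_0$, it fixes $P_0$ pointwise, so $kq_g=q_{kgk^{-1}}$. Thus $k$ also preserves $V'$ and commutes with $J$. By irreducibility $V'=V$, and $N$ is symplectic. ∎

Propositions 3.2, 3.3, 3.7 and 3.8 cover all blocks of rank $n\geq7$. This completes the proof of Theorem 2.7. ∎

## 4. Consequences and examples

**Corollary 4.1.** *In Theorem 1.3, each factor $A_i$ with $i\geq1$ and $\dim V_i\ge5$ is one of the following.*

(a) *A symplectic reflection algebra.*

(b) *The subalgebra generated by $V_i$ and $W^+$ in a graded Hecke algebra of an irreducible Weyl group $W$. The latter is one of Lusztig's algebras, unless $W$ has type $B$ and $a_g=0$ for the rotations of order $3$.*

(c) *The algebra (4.3) below, for a chain group.*

(d) *The algebra of the twisted double of $H_3$, $G_{24}$, $G_{27}$ or $H_4$. It is unique up to rescaling $V_i$.*

*Proof.* Apply Theorems 2.7 and 1.2. For a symplectic block the invariant skew forms are the multiples of the symplectic form, so we obtain the algebras of [EG]. For the other blocks of rank at least $5$, the only invariant skew form is zero.

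In (b), the forms are $W$-equivariant by Lemma 2.2b, since rotations of order $>2$ are admissible in $W$. By [RS, §§3–4], Lusztig's algebra has parameter proportional to $k^2$ in the simply laced types, and parameters proportional to $k_\ell^2$ and $k_sk_\ell$ in type $B$. This gives every value except the one stated. In (d) there is a single class of reflections. ∎

**Corollary 4.2.** *Let $G\subset GL(V)$ be finite and primitive, with $n$ odd and $n\ge5$. Then $G$ has a graded Hecke algebra with $a_g\ne0$ for some $g\ne1$ if and only if $W^+\subset G\subset\pm W$, where $W$ has type $A_n$ or $E_7$.*

*Proof.* By primitivity, Theorem 1.3 produces a single block, and $V$ is isotypic for it. This excludes chain groups. Types $B$ and $D$ are excluded because their diagonal subgroups are characteristic. By Lemma 2.2b, the normalizer of $W^+$ permutes the root lines, so it is $\mathbb C^*W$. Its subgroup that preserves the forms $a_g$ is $\pm W$. The converse follows from Theorem 1.3c. ∎

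### 4A. Chain groups

Keep the notation of Section 2C, and let $\omega_e$ be a skew form with kernel $U_e^\perp$. The graded Hecke algebras of a chain group are given by
$$[v,w]=\sum_{m_f\text{ odd}}\ \sum_{0<k<m_f/2}\beta_{f,k}\,\omega_f(v,w)\big(t_{g_f^k}-t_{g_f^{-k}}\big)+\sum_{m_e=2}\beta_e\sum_{c\in C}\omega_e(c^{-1}v,c^{-1}w)\,t_{cg_ec^{-1}},\tag{4.3}$$
with arbitrary scalars $\beta_{f,k}$ and $\beta_e$. Involutions occur in these relations. This never happens for a reflection group [RS, Lemma 2.2].

### 4B. The twisted double of $G_{24}$

The orbit of a root of $G_{24}$ consists of $21$ pairs $\pm\alpha$. On $V=U\otimes\mathbb C^2$, with the Hermitian form linear in its first variable, the relations are
$$[u\otimes y,\,u'\otimes y']=\beta\,\det(y,y')\sum_{\pm\alpha}\langle u,\alpha\rangle\langle u',\alpha\rangle\,t_{s_\alpha}.$$
They resemble those of a rational Cherednik algebra, although $V$ has no nonzero invariant bilinear form.

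### 4C. Swap groups

Let $\mu_m$ be the group of $m$-th roots of unity, with $m>1$ odd. Take $H=\mu_m\times\mathcal I$ and $K=\mathcal I$, and let $\varphi$ be inversion. The group $\Sigma(H,K,\varphi)$ is irreducible. Since $\mathcal I$ is perfect and $m$ is odd, it is generated by the conjugates of $\tau$, so it is a block. It is not self-dual. Thus the swap groups cannot be omitted from Theorem 2.7.

### 4D. Complex reflection groups

The nonreal groups in Tables 2 and 3 of [RS] fit into the list as follows. The groups $G(r,r/2,2)$, $G_4$ and $G_{12}$ have symplectic blocks of rank $2$. The groups $G(r,r,3)$ and $G(r,r/2,3)$ have Frobenius blocks. The block of $G_{24}$ is $PSL_2(7)$.
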